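\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{fact}{Fact}
\def\p{\mathbb P}
\def\e{\mathbb E}
\def\dd{\,\mathrm d}
\def\A{\mathcal A}
\def\I{\mathcal I}
\def\ff{\mathbf f}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\qed{\hfill$\square$}

\title{\bf Sharp annealed slowdown asymptotics for a Brownian motion in a drifted Brownian potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the diffusion in a Brownian potential with drift $-\kappa/2$. Talet showed that for $\kappa>1$ the annealed probability of moving at less than the typical speed is $t^{1-\kappa+o(1)}$. We find an equivalent of the annealed density itself. It has explicit constants, holds for every $\kappa>0$, and is uniform from the origin up to and including the window of typical fluctuations. In particular it describes the passage from the stable or Gaussian regime to the regime governed by one deep trap. We also show that the probability of being to the left of the origin is of order $t^{-\kappa}\log t$, and compute the constant. The proof continues the averaged Green function beyond the imaginary axis and reduces its analysis to a finite tridiagonal matrix.
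\end{abstract}

{\footnotesize\noindent Key words and phrases. Brownian motion in a random potential, slowdown, local large deviations, Kotani's lemma. AMS subject classifications: 60K37, 60F10, 60J60.}

\section{Introduction}

Let $\{S_n\}$ be the nearest neighbour walk on $\mathbb Z$ which steps from $i$ to $i+1$ with probability $\omega_i$, the $\omega_i$ being i.i.d. Assume that $\e[((1-\omega_0)/\omega_0)^s]=1$ for some $s>0$. When $s>1$ the walk has a speed $\mathrm v>0$, and Dembo, Peres and Zeitouni \cite{DPZ} found that a smaller positive speed has annealed probability $n^{1-s+o(1)}$. Fribergh, Gantert and Popov \cite{FGP} obtained the slowdown exponents for $s\le1$.

The sharpest results we know are those of Buraczewski and Dyszewski \cite{BD}. For $s>1$, under a moment and a non-lattice assumption, they prove that
$$\p(S_n<x)\sim \mathcal C\,x\,(\mathrm vn-x)^{-s}$$
for large $x$. They require that $\mathrm vn-x$ exceed $n^{1/s}(\log n)^M$ with $M>2$ if $s\le2$, and be much larger than $\sqrt n\log n$ if $s>2$. The constant is expressed through a branching process. Their theorem for $s\le 1$ also stays a power of $\log n$ away from the typical scale.

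\medskip
This paper concerns the continuous model. Let $B$ be a two-sided Brownian motion, $\kappa>0$ and $W(x)=B(x)-\kappa x/2$. Given $W$, let $X$ be the diffusion started at $0$ with generator
$$\mathcal L_W=\frac12e^{W(x)}\frac{\mathrm d}{\mathrm dx}\Big(e^{-W(x)}\frac{\mathrm d}{\mathrm dx}\Big).$$
We write $P^W$ for its quenched law, $\p$ for the annealed law, and $H(r)$ for the hitting time of $r$. Its speed is $v_\kappa=(\kappa-1)^+/4$, and its limit laws were found by Kawazu and Tanaka \cite{KT} and by Hu, Shi and Yor \cite{HSY}. Our starting point is the following result.

\medskip\noindent{\bf Theorem A} (Talet \cite{Talet}). {\it If $\kappa>1$ and $G\subset(0,v_\kappa)$ is a nonempty open set at positive distance from $v_\kappa$, then $\p(X(t)/t\in G)=t^{1-\kappa+o(1)}$.}

\medskip
For $\kappa<1$, Faraud \cite{Faraud} later obtained an equivalent of the form $Cxt^{-\kappa}$ for $\p(X(t)<x)$, in a range of $x\ll t^\kappa$. Annealed local limit theorems are available for the walk in the diffusive regime \cite{DG} and in the recurrent case \cite{Devulder}. We know of no local result in the slowdown region for either model.

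\medskip
Let $p_t(x)$ be the density of $X(t)$ under $\p$, and put
$$c=\frac{\kappa\,8^\kappa}{2\,\Gamma(\kappa)} .$$
For $\kappa<1$, let $f_\kappa$ be the density of $\mathcal S^{-\kappa}$, where $\e e^{-\xi\mathcal S}=\exp(-c\,\Gamma(1-\kappa)\xi^\kappa)$. For $\kappa\ge1$, let $f_\kappa$ be the stable or Gaussian density with $\int e^{-\xi u}f_\kappa(u)\dd u=e^{\Lambda(\xi)}$, $\xi>0$, where $\Lambda$ and the scale $a_t$ are as follows:
$$
\begin{array}{c|cccc}
 &\kappa=1&1<\kappa<2&\kappa=2&\kappa>2\\ \hline
\Lambda(\xi)&\xi\log\xi&-c\,v_\kappa^{\kappa+1}\Gamma(1-\kappa)\xi^\kappa&\xi^2/2&\kappa\xi^2/(2\kappa-4)\\
a_t& &t^{1/\kappa}&\sqrt{t\log t}&\sqrt t
\end{array}
$$
For $\kappa>1$ we also set $m=1/v_\kappa$, $\Delta=v_\kappa t-x$ and
$$q_t(x)=c\,\frac{t+(\kappa-1)mx}{(t-mx)^{\kappa+1}}=\frac{\partial}{\partial x}\,\frac{cx}{(t-mx)^\kappa}.$$

\begin{theorem}\label{t:main}
Fix $L>0$. As $t\to\infty$, the following hold uniformly in the stated ranges.

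{\rm(i)} If $\kappa\ge2$ and $0\le x\le v_\kappa t+La_t$,
$$p_t(x)\sim\frac1{a_t}f_\kappa\Big(\frac\Delta{a_t}\Big)+q_t(x)\,1_{\{\Delta\ge a_t\}}.$$

{\rm(ii)} If $1<\kappa<2$ and $0\le x\le v_\kappa t+La_t$,
$$p_t(x)\sim\frac{t+(\kappa-1)mx}{\kappa t}\cdot\frac1{a_t}f_\kappa\Big(\frac\Delta{a_t}\Big).$$

{\rm(iii)} If $\kappa=1$, $x>0$ and $u:=\frac t{4x}-\log\frac x2+1+2\bar\gamma\ge-L$, where $\bar\gamma$ is Euler's constant,
$$p_t(x)\sim\frac t{4x^2}f_1(u).$$
Moreover $p_t(0)\sim4/t$.

{\rm(iv)} If $\kappa<1$ and $0\le x\le Lt^\kappa$, then $p_t(x)\sim t^{-\kappa}f_\kappa(xt^{-\kappa})$.
\end{theorem}

To pass to the distribution function we need the mass of the negative half-line. It exceeds $p_t(0)\sim ct^{-\kappa}$ by a logarithmic factor.

\begin{theorem}\label{t:tail}
For every $\kappa>0$,
\begin{equation}\label{neg}
\p(X(t)<0)=\frac{8^\kappa}{\Gamma(\kappa)}\,\frac{\log t+O(1)}{t^\kappa}.
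\end{equation}
Let $x=x(t)\ge0$, and let $y$ be $t$, $t-4x\log x$ or $t-mx$ according as $\kappa<1$, $\kappa=1$ or $\kappa>1$. Assume that $y/x^{1/\kappa}\to\infty$ if $\kappa\le1$, and that $y/a_t\to\infty$ if $\kappa>1$. Then
\begin{equation}\label{cdf}
\p(X(t)<x)\sim c\,\frac{x+\frac2\kappa\log t}{y^\kappa}+1_{\{\kappa\ge2\}}\int_{\Delta/a_t}^\infty f_\kappa(u)\dd u .
\end{equation}
\end{theorem}

The assumption on $y$ only says that $x$ lies to the left of the typical window. Formula (\ref{cdf}) shows where the one-trap approximation $cxy^{-\kappa}$ breaks down. At one end it needs $x/\log t\to\infty$. At the other end it holds all the way to the stable window if $\kappa<2$, while for $\kappa>2$ the two terms exchange roles at $\Delta\sim\sqrt{\kappa t\log t}$. This is the shape of Nagaev's theorem for i.i.d.\ sums \cite{Nagaev}. Theorem A and its counterpart for hitting times in \cite{Talet} now take the following form.

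\begin{corollary}\label{cor}
Let $\kappa>1$ and $0<v<v_\kappa$. Uniformly over Borel sets $G\subset[0,v]$ of positive Lebesgue measure,
$$\p\Big(\frac{X(t)}t\in G\Big)\sim c\,t^{1-\kappa}\int_G\frac{1+(\kappa-1)mz}{(1-mz)^{\kappa+1}}\dd z .$$
Moreover, for $u>m$, $\ \p(H(r)>ur)\sim c\,(u-m)^{-\kappa}r^{1-\kappa}$ as $r\to\infty$.
\end{corollary}

We do not obtain an equivalent of $p_t(x)$ for $x<0$. Our method uses the Brownian structure of $W$ and does not apply to the walk.

\medskip
We begin, as Comtet and Dean \cite{CD} did for $\kappa=0$, by writing the Green function through two independent Riccati diffusions. The averaged return probability $p_t(0)$ was already studied in the physics literature \cite{BCGL}. For $x>0$ one is led to a semigroup in the variable $x$. Up to scaling, it is a Feynman--Kac semigroup of the diffusion that Hu and Shi \cite{HS} attach to hitting times; see also \cite{Faraud}. We continue it analytically by a complex dilation, an idea due to Aguilar and Combes \cite{AC}. The main observation is that its generator acts tridiagonally on the successive derivatives of one Bessel function. Truncating at order $\lceil\kappa\rceil$ gives the regular part of the Green function, and the truncation error gives the first singular term.

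\medskip
Section 2 recalls classical facts and Section 3 proves two lemmas. Section 4 expresses $p_t(x)$ as a contour integral, whose integrand is estimated in Section 5. Theorem \ref{t:main} is proved in Section 6, and the remaining statements in Section 7.

\medskip\noindent{\bf Notation:} We put $n=\lceil\kappa\rceil$. The letters $C$ and $\epsilon$ denote positive constants; $C$ may increase and $\epsilon$ may decrease from line to line. Powers and logarithms are principal. A polynomial whose degree is required to be negative is zero.

\section{Preliminaries}

For $\lambda>0$, let $\varphi_+$ and $\varphi_-$ be the increasing and decreasing positive solutions of $\mathcal L_W\varphi=\lambda\varphi$. They are unique up to constants, both boundaries being natural. Put $U=\varphi_+'/\varphi_+$ and $V=-\varphi_-'/\varphi_-$.

\begin{fact}[\cite{IM}, Chapter 4]\label{f:diff}
The quenched transition density $p_t^W(x,x')$ is jointly continuous, and $e^{W(x')}p^W_t(x,x')$ is a symmetric positive definite kernel whose diagonal decreases in $t$. For $x\ge0$,
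\begin{gather}
\int_0^\infty e^{-\lambda t}p_t^W(0,x)\dd t=\frac2{U(x)+V(x)}\exp\Big(-\int_0^xU\Big),\label{green}\\
\int_0^\infty e^{-\lambda t}P^W(X(t)<0)\dd t=\frac1\lambda\,\frac{U(0)}{U(0)+V(0)}.\label{greenneg}
\end{gather}
\end{fact}

\begin{fact}[Kotani's lemma, see \cite{KT}]\label{f:kotani}
$U(x)$ and $V(x)$ depend only on the increments of $W$ to the left and to the right of $x$ respectively. The process $U$ is a stationary solution of
\begin{equation}\label{riccati}
\mathrm dU=U\dd B+\Big(2\lambda+\frac{1-\kappa}2U-U^2\Big)\dd x .
\end{equation}
The densities of $U(x)$ and $V(x)$ are proportional to $u^{-\kappa-1}e^{-2u-4\lambda/u}$ and $u^{\kappa-1}e^{-2u-4\lambda/u}$.
\end{fact}

Indeed, (\ref{riccati}) is It\^o's formula applied to $(e^{-W}U)'=e^{-W}(2\lambda-U^2)$. The first density is its invariant law, and the second follows by reflection, which changes $\kappa$ into $-\kappa$.

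We take $p_t(x)=\e p_t^W(0,x)$. This is continuous in $t>0$ by dominated convergence. In fact $p_t^W(0,x)^2\le e^{-W(x)}p_t^W(0,0)p_t^W(x,x)$, and $p_t^W(x,x)\le2e/(t_0U(x))$ for $t\ge t_0$, where $U$ is taken at $\lambda=1/t_0$.

\medskip
Define
$$\Phi(\zeta)=\frac{2\zeta^{\kappa/2}}{\Gamma(\kappa)}K_\kappa(2\sqrt\zeta),\qquad
s(\zeta)=\begin{cases}\Gamma(1-\kappa)\zeta^{\kappa-1},&\kappa\notin\mathbb N,\\ (-1)^\kappa\zeta^{\kappa-1}\log\zeta/\Gamma(\kappa),&\kappa\in\mathbb N,\end{cases}$$
where $K_\kappa$ is the modified Bessel function.

\begin{fact}[\cite{Watson}]\label{f:bessel}
For $\zeta>0$, $\Gamma(\kappa)\Phi(\zeta)=\int_0^\infty r^{\kappa-1}e^{-r-\zeta/r}\dd r$. We have $\Phi(0)=1$ and
$$\zeta\Phi''+(1-\kappa)\Phi'=\Phi,\qquad \Phi'=E_1-sE_2/\Gamma(\kappa),$$
with $E_1,E_2$ real entire functions and $E_2(0)=1$. If $\kappa>1$ then $\Phi'(0)=-1/(\kappa-1)$, and if $\kappa=1$ then $E_1(0)=2\bar\gamma$. In the sector $|\arg\zeta|\le3\pi/4$, $\Phi$ has no zero, and $\Phi^{(k)}(\zeta)$ is equivalent at infinity to a nonzero constant times $\zeta^{(\kappa-k)/2-1/4}e^{-2\sqrt\zeta}$.
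\end{fact}

Fix $0<\eta\le\eta_0$, where $\eta_0\le\pi/8$ is small, and let $\theta=\pi/2+\eta$. We write
$$\I_R[F]=\frac1\pi\Im\int_0^{Re^{i\theta}}F(\lambda)\dd\lambda,\qquad\I=\I_\infty .$$
Turning the ray onto the negative axis gives, for $y>0$ and integers $j\ge0$,
\begin{equation}\label{hankel}
\I[e^{\lambda y}\lambda^j]=0,\qquad\I[e^{\lambda y}s(\lambda)]=y^{-\kappa},\qquad\I[e^{\lambda y}\lambda s(\lambda)]=-\kappa y^{-\kappa-1}.
\end{equation}

\begin{fact}[\cite{Zolotarev}]\label{f:stable}
If $\kappa\ge1$, then $f_\kappa(u)=\I[e^{\lambda u+\Lambda(\lambda)}]$ is continuous and positive on $\mathbb R$. As $u\to\infty$, $f_1(u)\sim u^{-2}$, and $f_\kappa(u)\sim\kappa cv_\kappa^{\kappa+1}u^{-\kappa-1}$ if $1<\kappa<2$. If $\kappa<1$, then $f_\kappa(u)=\I[cs(\lambda)e^{\lambda-uc\lambda s(\lambda)}]$ is continuous and positive on $[0,\infty)$, and $f_\kappa(0)=c$.
\end{fact}

\section{Two lemmas}

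Let $\Sigma=\{\lambda\ne0:0\le\arg\lambda\le\theta\}$ and $\rho=e^{-2i\eta}$, so that $\Re(\lambda\rho)>0$ on $\Sigma$. In Sections 3 to 5, {\it all constants, including the small radius $\lambda_0$, are independent of $\eta$.}

Functions of $z$ are considered on the ray $z=\rho u$, $u>0$, and we put $w=4+z$. Let $\|\cdot\|$ be the norm of $L^2(\nu)$, where $\nu(\mathrm du)=\kappa4^\kappa(4+u)^{-\kappa-1}\dd u$ is a probability measure. We also use the {\it bilinear} form
$$[f,h]=\kappa4^\kappa\int_0^{\rho\infty}fh\,w^{-\kappa-1}\dd z=\int fhJ\dd\nu,\qquad J=\rho\Big(\frac{4+u}{4+\rho u}\Big)^{\kappa+1}.$$
Note that $J=1+O(\eta)$ and $[1,1]=1$. For $\lambda\in\Sigma$ put
$$\phi(z)=\frac{\Phi(2\lambda w)}{\Phi(8\lambda)},\qquad\phi_k=\partial_z^k\phi,\qquad\omega=\frac{w\phi}\kappa,\qquad g_k=[\omega,\phi_k].$$

\begin{lemma}\label{l:bessel}
For $\lambda\in\Sigma$ with $|\lambda|\le\lambda_0$, the following hold.

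{\rm(i)} $\|\phi-1\|+\|\phi_1\|+\dots+\|\phi_n\|\le C|\lambda|^\epsilon$ and $\|\omega\|\le C|\lambda|^{\epsilon-1}$.

{\rm(ii)} There are real $\alpha,\alpha'$ such that, in $L^2(\nu)$,
$$\phi_n=-\frac{2^\kappa\lambda s(\lambda)}{\Gamma(\kappa-n+1)}\,w^{\kappa-n}+1_{\{\kappa=n\}}\lambda^n(\alpha+\alpha'\log w)+O(|\lambda|^{\kappa+\epsilon}).$$
For $\kappa=1$ this reads $\phi_1=2\lambda(\log(2\lambda w)+2\bar\gamma)+O(|\lambda|^{1+\epsilon})$.

{\rm(iii)} There are real polynomials $g_k^*$ such that, for $0\le k<n$,
$$g_k=g_k^*(\lambda)+1_{\{k=0\}}\,cs(\lambda)+O(|\lambda|^{\kappa-1+\epsilon}).$$
If $\kappa>1$, then $g_k^*(0)=m1_{\{k=0\}}$. If $\kappa=1$, then $g_0^*(0)=-4(1+2\bar\gamma+\log8)$.

For $\lambda\in\Sigma$ with $|\lambda|\ge\lambda_0$, the quantities $\|\phi\|$, $\|\omega\|$ and $|\lambda|^{-1/2}\|\phi_1\|$ are bounded.
\end{lemma}

The second lemma deals with the operator
\begin{equation}\label{defA}
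\A=\tfrac12zw\,\partial_z^2+\Big(2+\frac{1-\kappa}2z\Big)\partial_z-\lambda z=\tfrac12w^{\kappa+1}\partial_z\,zw^{-\kappa}\partial_z-\lambda z .
\end{equation}

\begin{lemma}\label{l:gap}
For $\Re(\lambda\rho)>0$, $\A$ has a realization in $L^2(\nu)$ which is symmetric for $[\cdot,\cdot]$ and whose domain contains the smooth, rapidly decreasing functions on $[0,\infty)$. It generates a semigroup $T_x$, holomorphic in $\lambda$, with $\|T_x\|\le e^{C_0\eta^2x}$.

There is $\delta>0$ such that, for $\lambda\in\Sigma$ with $|\lambda|\le\lambda_0$, $\A$ has an eigenvalue $-\psi=O(|\lambda|^\epsilon)$ with an eigenfunction $h$ satisfying $\|h-1\|\le C|\lambda|^\epsilon$. The projection $\Pi f=[f,h]h/[h,h]$ commutes with $T_x$, and $\|T_x(1-\Pi)\|\le Ce^{-4\delta x}$.
\end{lemma}

\noindent{\bf Proof of Lemma \ref{l:bessel}.} By Fact \ref{f:bessel}, for small $\epsilon$ and throughout $|\arg\zeta|\le3\pi/4$,
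$$|\Phi(\zeta)-1|\le C|\zeta|^\epsilon,\qquad|\Phi(\zeta)|\le C|\zeta|^{\epsilon-1},\qquad|\Phi^{(k)}(\zeta)|\le C|\zeta|^{\epsilon-k}\quad(1\le k\le n),$$
$$\Phi^{(n)}(\zeta)=-s^{(n-1)}(\zeta)/\Gamma(\kappa)+\alpha_01_{\{\kappa=n\}}+O(|\zeta|^{\kappa-n+\epsilon}),$$
with $\alpha_0$ real. Take $\zeta=2\lambda w$. Since $|w|^\epsilon\in L^2(\nu)$ when $2\epsilon<\kappa$, we get (i) and (ii).

For (iii), put $\zeta_0=8\lambda$. A change of variables gives
\begin{equation}\label{gk}
g_k=\frac{\zeta_0^\kappa(2\lambda)^{k-1}}{\Phi(\zeta_0)^2}\int_{\zeta_0}^\infty\zeta^{-\kappa}\Phi\,\Phi^{(k)}\dd\zeta .
\end{equation}
Let $1\le k<n$. Near $0$, $\Phi\Phi^{(k)}$ is a real polynomial of degree less than $\kappa-k$, plus $O(|\zeta|^{\kappa-k}|\log|\zeta||)$. The integral is therefore $\zeta_0^{1-\kappa}$ times a real polynomial in $\zeta_0$, plus $O(|\lambda|^{1-k}\log^2|\lambda|)$. Also $\Phi(\zeta_0)^{-2}$ is a real polynomial plus $O(|\lambda|^\kappa|\log|\lambda||)$. Hence $g_k$ is $\lambda^k$ times a real polynomial, plus $O(|\lambda|^\kappa\log^2|\lambda|)$.

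For $k=0$, the differential equation shows that $\zeta^{1-\kappa}(\Phi^2+\kappa\Phi\Phi'-\zeta\Phi'^2)$ is a primitive of $\zeta^{-\kappa}\Phi^2$. Thus
$$g_0=4(\zeta_0\ell^2-\kappa\ell-1),\qquad\ell=\Phi'(\zeta_0)/\Phi(\zeta_0).$$
Up to real polynomials and $O(|\lambda|^{\kappa-1+\epsilon})$, we have $\ell=-8^{\kappa-1}s(\lambda)/\Gamma(\kappa)$ and $\zeta_0\ell^2=0$. This gives the coefficient $c$. The values of $g_0^*(0)$ follow from those of $\Phi'(0)$ and $E_1(0)$.

Finally, $\sqrt\lambda(\sqrt w-2)=\sqrt\lambda\,z/(2+\sqrt w)$ has its argument in $[-2\eta,\theta/2]$. For $|\lambda|\ge\lambda_0$, Fact \ref{f:bessel} then bounds $|\phi|$ and $|\lambda|^{-1/2}|\phi_1|$ by $Ce^{-\epsilon\sqrt u}$, with constants depending on $\lambda_0$. \qed

\medskip\noindent{\bf Proof of Lemma \ref{l:gap}.} In this proof primes are derivatives in $u$. Let $\mathcal E(f,h)=\frac12\int u(4+u)f'\bar h'\dd\nu$. On the space $\mathcal V$ of locally absolutely continuous $f$ with $\mathcal E(f,f)+\int(1+u)|f|^2\dd\nu<\infty$, consider
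$$\mathfrak a(f,h)=\mathcal E(f,h)+2(\rho^{-1}-1)\int\Big(uf'\bar h'-\frac{(\kappa+1)u}{4+u}f'\bar h\Big)\mathrm d\nu+\lambda\rho\int uf\bar h\dd\nu .$$
For $h=f$, the middle term is at most $C\eta\,\mathcal E^{1/2}(\mathcal E^{1/2}+\|f\|)$ in modulus, where $\mathcal E=\mathcal E(f,f)$. So $\mathfrak a$ is closed and sectorial, and
\begin{equation}\label{garding}
\Re\mathfrak a(f,f)\ge\tfrac12\mathcal E(f,f)-C_0\eta^2\|f\|^2 .
\end{equation}
We define $-\A$ as the associated operator. A holomorphic family of closed sectorial forms with a common domain generates semigroups which are holomorphic in the parameter (\cite{Kato}, Chapters VI, VII and IX). The bound on $T_x$ follows from (\ref{garding}).

Integration by parts gives (\ref{defA}) on smooth, rapidly decreasing functions. There is no boundary term, since elements of $\mathcal V$ are $O(|\log u|^{1/2})$ at $0$ and grow at most polynomially. Multiplication by $J$ preserves $\mathcal V$, and a direct computation gives
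$$\mathfrak a(f,\overline{Jh})=\tfrac12[zw\,\partial_zf,\partial_zh]+\lambda[zf,h].$$
This proves the symmetry.

Write $\nu(u)$ for the density of $\nu$. The products
$$\nu((0,a))\int_a^1\frac{\mathrm du}{u(4+u)\nu(u)}\quad(a<1),\qquad\nu((a,\infty))\int_1^a\frac{\mathrm du}{u(4+u)\nu(u)}\quad(a>1)$$
are bounded. By the weighted Hardy inequality \cite{Muck}, this implies $\|f-f(1)\|^2\le C\mathcal E(f,f)$. Hence there is $\delta\le1/16$ such that, if $\eta_0$ is small,
\begin{equation}\label{poincare}
\Re\mathfrak a(f,f)\ge15\delta\|f\|^2-16\delta\,|\nu(f)|^2,\qquad\text{where }\nu(f)=\int f\dd\nu .
\end{equation}

Let $\mathcal Bf=\A f-\nu(f)1$. By (\ref{poincare}), $\|(\mathcal B+\xi)^{-1}\|\le1/\delta$ for $|\xi|\le\delta$. The equation for $\Phi$ gives $\A\phi=2\phi_1$, so Lemma \ref{l:bessel}(i) yields $(\mathcal B+\xi)\phi=-(1-\xi)1+O(|\lambda|^\epsilon)$. Therefore
$$h_\xi:=-(\mathcal B+\xi)^{-1}1=(1-\xi)^{-1}1+O(|\lambda|^\epsilon)$$
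uniformly for $|\xi|\le\delta$. By Rouch\'e's theorem, the equation $\nu(h_\xi)=1$ has a root $\psi=O(|\lambda|^\epsilon)$. Then $h=h_\psi$ satisfies $\A h=-\psi h$ and $\|h-1\|\le C|\lambda|^\epsilon$.

By symmetry, $\Pi$ commutes with $T_x$. If $[f,h]=0$, then $|\nu(f)|=|\nu(f(1-Jh))|\le\frac12\|f\|$ for $\eta_0$ and $\lambda_0$ small. So (\ref{poincare}) gives $\Re\mathfrak a(f,f)\ge4\delta\|f\|^2$ on $\ker\Pi$, and the last bound follows. \qed

\section{From the Green function to a contour integral}

\begin{proposition}\label{p:contour}
For $\lambda\in\Sigma$ and $x\ge0$, let $G_\lambda(x)=[\omega,T_x\phi]$. Then, for $t>0$,
$$p_t(x)=\I[e^{\lambda t}G_\lambda(x)],\qquad\p(X(t)<0)=-\I[e^{\lambda t}g_1/\lambda].$$
\end{proposition}

\noindent{\bf Proof.} Let first $\lambda>0$ and $\Re z\ge0$. By Facts \ref{f:kotani} and \ref{f:bessel},
$$\e e^{-zU(x)/2}=\phi(z),\qquad\e e^{-zV(x)/2}=(w/4)^{-\kappa}\phi(z).$$
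Put $F(x,z)=\e\exp(-\int_0^xU-zU(x)/2)$. Apply It\^o's formula with (\ref{riccati}), noting that $U$ has all moments and that a factor $U(x)$ under the expectation amounts to $-2\partial_z$. This gives $\partial_xF=\A F$ and $F(0,\cdot)=\phi$. Since $|\partial_z^kF(x,z)|\le|\phi_k(\Re z)|$, the restriction of $F$ to the ray is a classical solution in $L^2(\nu)$. So it equals $T_x\phi$.

Insert $2/(U+V)=\int_0^\infty e^{-z(U+V)/2}\dd z$ into (\ref{green}). The independence in Fact \ref{f:kotani} and Cauchy's theorem give
$$\int_0^\infty e^{-\lambda t}p_t(x)\dd t=\int_0^\infty(w/4)^{-\kappa}\phi(z)F(x,z)\dd z=[\omega,T_x\phi].$$
In the same way (\ref{greenneg}) has expectation $-g_1/\lambda$.

For fixed $x$, both transforms are holomorphic near $\Sigma$ and real on $(0,\infty)$, so they extend by reflection to $|\arg\lambda|\le\theta$. By Lemmas \ref{l:bessel} and \ref{l:gap} they are bounded at infinity. At the origin they are $O(|\lambda|^{\epsilon-1})$; for $-g_1/\lambda$ this follows from (\ref{gk}). The functions to be recovered are continuous in $t$. Apply the Bromwich formula to their second primitives, bend the contour to the directions $\pm\theta$, and differentiate twice. The contour can then be moved through the origin, which gives the result. \qed

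\section{A key estimate}

\begin{proposition}\label{p:key}
Uniformly for $x\ge0$ and $\lambda\in\Sigma$ with $|\lambda|\le\lambda_0$,
\begin{align}
G_\lambda(x)&=A(\lambda)e^{-x\psi(\lambda)}+\sum_{0\le j\le\kappa-1}r_j(x)\lambda^j+O(|\lambda|^{\kappa-1+\epsilon}),\label{keyG}\\
A(\lambda)&=A_0(\lambda)+cs(\lambda)+O(|\lambda|^{\kappa-1+\epsilon}),\label{keyA}\\
\psi(\lambda)&=\lambda P_0(\lambda)+c\lambda s(\lambda)+O(|\lambda|^{\kappa+\epsilon}).\label{keypsi}
\end{align}
Here the $r_j$ are real and bounded, and $A_0,P_0$ are real polynomials of degree at most $\kappa-1$. Furthermore:
\begin{itemize}
\item if $\kappa=1$, then $A_0=P_0=-4(1+2\bar\gamma+\log8)$;
\item if $\kappa>1$, then $A_0(0)=P_0(0)=m$;
\item if $\kappa>2$, then $P_0'(0)=-m^3\kappa/(2\kappa-4)$.
\end{itemize}
\end{proposition}

\noindent{\bf Proof.} {\bf The truncation.} Differentiating $w\phi_2+(1-\kappa)\phi_1=2\lambda\phi$ gives
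$$w\phi_{k+2}+(1-\kappa+k)\phi_{k+1}=2\lambda\phi_k .$$
Hence $\A\phi_k=(2-kz/2)\phi_{k+1}$. Writing $z=w-4$ and using the same identity with $k-1$ in place of $k$, we get
\begin{equation}\label{tri}
\A\phi_k=2(k+1)\phi_{k+1}-\frac{k(\kappa-k)}2\phi_k-k\lambda\phi_{k-1}.
\end{equation}
Let $\ff$ be the column vector $(\phi_0,\dots,\phi_{n-1})$ and $e_0,\dots,e_{n-1}$ the canonical basis. Then (\ref{tri}) reads
$$\A\ff=M\ff+\mathbf r,\qquad\mathbf r=2n\phi_ne_{n-1},$$
where $M=M(\lambda)$ is a tridiagonal matrix. Operators act on each component and commute with matrices. By Lemma \ref{l:bessel}(ii), $\|\mathbf r\|\le C\varrho$, where $\varrho=|\lambda|^\kappa|\log|\lambda||$.

The matrix $M(0)$ is triangular, $M(0)e_0=0$, and its other eigenvalues $-k(\kappa-k)/2$, $1\le k<n$, are negative. Decrease $\delta$ and $\lambda_0$ if necessary. On the disc $|\lambda|\le2\lambda_0$, the matrix $M$ then has a simple eigenvalue $-\mu(\lambda)$ with $|\mu|\le\delta/2$. Let $\Pi_M$ be its spectral projection and $Q_M=1-\Pi_M$. These objects are holomorphic in $\lambda$, real for real $\lambda$, and
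$$\|e^{xM}Q_M\|\le Ce^{-4\delta x},\qquad Q_Me_0=O(|\lambda|).$$

\medskip\noindent{\bf The eigenvalue.} Let $b=(b_0,\dots,b_{n-1})$ be the left eigenvector of $M$ for $-\mu$, with $b_0=1$. At $\lambda=0$ we have $b_k=4b_{k-1}/(\kappa-k)$, so
$$b_{n-1}(0)=4^{n-1}\Gamma(\kappa-n+1)/\Gamma(\kappa).$$
If $n=1$, then $\mu=0$. If $n\ge2$, column $0$ of $M$ gives $\mu=\lambda b_1$, and $b_1(0)=m$. If $n\ge3$, column $1$ gives $2-\frac{\kappa-1}2b_1-2\lambda b_2=-\lambda b_1^2$, whence
$$b_1'(0)=\frac2{\kappa-1}\big(m^2-2b_2(0)\big)=-\frac{m^3\kappa}{2\kappa-4}.$$

The function $q=\sum b_k\phi_k$ satisfies $\A q=-\mu q+2nb_{n-1}\phi_n$ and $\|q-1\|\le C|\lambda|^\epsilon$. Pairing with $h$ and using the symmetry of $\A$, we find
$$\psi=\mu-2nb_{n-1}\frac{[\phi_n,h]}{[q,h]}=\mu-2nb_{n-1}(0)\,[\phi_n,1]+O(|\lambda|^{\kappa+\epsilon}).$$
Now $[w^{\kappa-n},1]=\kappa4^{\kappa-n}/n$ and $[\log w,1]=\log4+1/\kappa$. By Lemma \ref{l:bessel}(ii), the coefficient of $\lambda s(\lambda)$ is $2\kappa\,2^\kappa4^{\kappa-1}/\Gamma(\kappa)=c$. Replacing $\mu$ by its Taylor polynomial proves (\ref{keypsi}) and the statements on $P_0$.

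\medskip\noindent{\bf The amplitude and the remainder.} On the circle $|\xi|=\delta$, the resolvents of $\A$ and $M$ are bounded, and
$$(\xi-\A)^{-1}\ff=(\xi-M)^{-1}\ff+(\xi-\A)^{-1}(\xi-M)^{-1}\mathbf r .$$
Integration over the circle yields
\begin{equation}\label{proj}
\Pi\ff=\Pi_M\ff+O(\varrho).
\end{equation}
Put $Q=1-\Pi$. By (\ref{proj}), $T_xQ\Pi_M\ff=O(\varrho)$. The vector $\mathbf k(x)=T_xQQ_M\ff$ lies in the range of $Q_M$ and satisfies
$$\mathbf k'=M\mathbf k+Q_MT_xQ\mathbf r,\qquad\mathbf k(0)=Q_M\ff+O(\varrho).$$
Duhamel's formula gives $\mathbf k(x)=e^{xM}Q_M\ff+O(\varrho)$. Altogether, uniformly in $x$,
$$T_x\ff=e^{-x\psi}\,\Pi\ff+e^{xM}Q_M\ff+O(\varrho).$$

Pair the component of index $0$ with $\omega$, and note that $\varrho\|\omega\|=O(|\lambda|^{\kappa-1+\epsilon})$. Let $A=[\omega,\Pi\phi]$ and $\mathbf g=(g_0,\dots,g_{n-1})$. Up to errors of that order,
$$G_\lambda(x)=Ae^{-x\psi}+(e^{xM}Q_M\mathbf g)_0,\qquad A=(\Pi_M\mathbf g)_0 .$$
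Insert $\mathbf g=\mathbf g^*+cs(\lambda)e_0+O(|\lambda|^{\kappa-1+\epsilon})$ from Lemma \ref{l:bessel}(iii). Since $Q_Me_0=O(|\lambda|)$, the term $cs(\lambda)$ survives only in $A$. The functions $(\Pi_M\mathbf g^*)_0$ and $(e^{xM}Q_M\mathbf g^*)_0$ are holomorphic and bounded on $|\lambda|\le2\lambda_0$, uniformly in $x$. Their Taylor expansions give (\ref{keyA}), (\ref{keyG}) and the statements on $A_0$. \qed

\section{Density estimates}

We now prove Theorem \ref{t:main}. In all cases $x\le(v_\kappa+1)t$ for large $t$. We first fix $\lambda_0$ so small that Proposition \ref{p:key}, as well as (\ref{rechi}) and (\ref{one}) below, hold for all $\eta\le\eta_0$. We then fix $\eta$ such that
$$C_0\eta^2(v_\kappa+1)\le\tfrac12\lambda_0\sin\eta .$$
From now on constants may depend on $\eta$ and $L$.

With this choice, the part $|\lambda|\ge\lambda_0$ of the integral in Proposition \ref{p:contour} is exponentially small in $t$. By (\ref{hankel}), so is the contribution of the polynomial in (\ref{keyG}). Therefore
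\begin{equation}\label{master}
p_t(x)=\I_{\lambda_0}\big[A(\lambda)e^{\lambda t-x\psi(\lambda)}\big]+O(t^{-\kappa-\epsilon}).
\end{equation}
Taking $x=0$ gives $p_t(0)\sim ct^{-\kappa}$ for every $\kappa>0$.

\subsection{The case $\kappa>1$}

Put $y=t-mx=m\Delta$ and $\chi=m\lambda-\psi$, so that $\lambda t-x\psi=\lambda y+x\chi$. By (\ref{keypsi}), as $\lambda\to0$, $\chi$ is equivalent to
$$-c\,\Gamma(1-\kappa)\lambda^\kappa,\qquad64\lambda^2\log(1/\lambda),\qquad\frac{m^3\kappa}{2\kappa-4}\lambda^2$$
for $\kappa<2$, $\kappa=2$ and $\kappa>2$ respectively. Hence, for $\arg\lambda=\theta$ and $|\lambda|\le\lambda_0$,
\begin{equation}\label{rechi}
\Re\chi\le-\epsilon|\lambda|^{\kappa\wedge2}\big(1+1_{\{\kappa=2\}}\log(1/|\lambda|)\big).
\end{equation}
By passing to subsequences, it suffices to treat the case where $y/a_t$ is bounded and the case where it tends to $+\infty$.

\medskip\noindent{\bf The typical window.} Let $y/a_t$ be bounded, so that $x\sim v_\kappa t$. Put $\lambda=\zeta/a_t$. For fixed $\zeta$, we have $A\to m$ and $x\chi\to\Lambda(m\zeta)$. By (\ref{rechi}), $x\Re\chi\le-\epsilon|\zeta|^{\kappa\wedge(3/2)}$ for $|\zeta|\ge1$. (If $\kappa=2$, distinguish $|\lambda|\le t^{-1/8}$ from $|\lambda|>t^{-1/8}$.) Dominated convergence and Fact \ref{f:stable} give
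$$a_tp_t(x)=f_\kappa(\Delta/a_t)+o(1).$$
This is the claim, since $f_\kappa>0$ and, for $\kappa\ge2$, $q_t(x)1_{\{\Delta\ge a_t\}}=o(1/a_t)$.

\medskip\noindent{\bf The singular part.} From now on $y/a_t\to\infty$, so that $\sqrt t\le y\le t$. We call a term {\it negligible} if it is smaller than every power of $1/t$. Since $q_t(x)\ge cty^{-\kappa-1}\ge ct^{-\kappa}$, such terms and the error in (\ref{master}) are $o(q_t(x))$.

Let $R=(\log y)^2/y$. As $\Re\chi\le0$, replacing $\I_{\lambda_0}$ by $\I_R$ in (\ref{master}) has a negligible effect. Put $\tilde s(\lambda)=y^{1-\kappa}s(\lambda y)$. This equals $s(\lambda)$ unless $\kappa$ is an integer, in which case the difference is the monomial $(-1)^\kappa\lambda^{\kappa-1}\log y/\Gamma(\kappa)$. Thus
$$A=\tilde A+c\tilde s+O(|\lambda|^{\kappa-1+\epsilon}),\qquad\chi=\tilde\chi-c\lambda\tilde s+O(|\lambda|^{\kappa+\epsilon}),$$
where $\tilde A$ and $\tilde\chi$ are real polynomials depending on $y$, and
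$$\tilde A=m+O(|\lambda|\log y),\qquad\tilde\chi=\tfrac12\sigma^2\lambda^2+O(|\lambda|^3\log y).$$
Here $\sigma^2=m^3\kappa/(\kappa-2)$ if $\kappa>2$, and $\sigma^2=128\log y+O(1)$ if $\kappa=2$. If $\kappa<2$, then $\tilde\chi=0$ and $\sigma=0$. In all cases $\Re\tilde\chi\le0$ on the segment of integration. Write
\begin{equation}\label{split}
Ae^{x\chi}=\tilde Ae^{x\tilde\chi}+(A-\tilde A)e^{x\chi}+x\tilde A\,(\chi-\tilde\chi)\int_0^1e^{x(r\chi+(1-r)\tilde\chi)}\dd r .
\end{equation}
With $\lambda=\zeta/y$,
\begin{align*}
y^{\kappa-1}(A-\tilde A)&=cs(\zeta)+O(y^{-\epsilon}|\zeta|^{\kappa-1+\epsilon}),\\
y^\kappa(\chi-\tilde\chi)&=-c\zeta s(\zeta)+O(y^{-\epsilon}|\zeta|^{\kappa+\epsilon}).
\end{align*}
The exponentials in (\ref{split}) have modulus at most $1$. They tend to $1$ for fixed $\zeta$, because $y/a_t\to\infty$. By dominated convergence and (\ref{hankel}), the last two terms of (\ref{split}) contribute
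$$(c+o(1))y^{-\kappa}+(\kappa cm+o(1))xy^{-\kappa-1}\sim q_t(x).$$
If $\kappa<2$, the first term of (\ref{split}) is the constant $m$, and its contribution is negligible by (\ref{hankel}). So $p_t(x)\sim q_t(x)$. In view of the tail of $f_\kappa$, this proves (ii).

\medskip\noindent{\bf The Gaussian part.} Let $\kappa\ge2$ and $\tau=x\sigma^2$. Let $N_\tau$ be the centred Gaussian density of variance $\tau$, with $N_0(y)=0$. The first term of (\ref{split}) contributes
$$\mathcal G=\frac1{2\pi i}\int_{Re^{-i\theta}}^{Re^{i\theta}}\tilde Ae^{\lambda y+x\tilde\chi}\dd\lambda .$$
The integrand is entire. Since $xR^3\log y\to0$, it equals $(m+o(1))e^{\lambda y+\tau\lambda^2/2}$ uniformly on the disc $|\lambda|\le R$.

Suppose that $y/\tau\ge R\sin\eta$. On the vertical segment joining the endpoints, $\Re(\lambda y+\tau\lambda^2/2)\le-\frac12\sin\eta\,(\log y)^2$. So $\mathcal G$ is negligible. So is $N_\tau(y)$, because $y^2/\tau\ge\sin\eta\,(\log y)^2$.

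Suppose that $y/\tau<R\sin\eta$, so that $\tau R^2\ge(\log y)^2$. Join the endpoints by two horizontal segments and a vertical segment on $\Re\lambda=-y/\tau$. On the horizontal segments, $\Re(\lambda y+\tau\lambda^2/2)\le-\frac12\tau R^2\cos2\eta$, so their contribution is negligible. On the vertical one, $\lambda y+\tau\lambda^2/2=-y^2/(2\tau)-\tau(\Im\lambda)^2/2$ is real.

In both cases $\mathcal G=(m+o(1))N_\tau(y)$, up to a negligible term.

It remains to replace $\tau$ by the number $\tau_0$ for which $mN_{\tau_0}(y)=a_t^{-1}f_\kappa(\Delta/a_t)$. It equals $m^2\kappa t/(\kappa-2)$ if $\kappa>2$, and $16t\log t$ if $\kappa=2$. Note that $\tau\le C\tau_0$. Put $Y=y^2/\tau_0$, and let $Y_0=(\log t)^2$ if $\kappa>2$ and $Y_0=(\log t)^{1/2}$ if $\kappa=2$.

If $Y\le Y_0$, then $\tau/\tau_0-1$ is $-y/t$ for $\kappa>2$, and $O(\log\log t/\log t)$ for $\kappa=2$. Thus $Y|\tau/\tau_0-1|\to0$ and $N_\tau(y)\sim N_{\tau_0}(y)$. If $Y>Y_0$, both densities are $O(y^{-1}e^{-\epsilon Y})$. This is negligible for $\kappa>2$. For $\kappa=2$ it is $o(q_t(x))$, since $yq_t(x)\ge ct/y^2\ge\epsilon Y^{-3}$. This proves (i).

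\subsection{The case $\kappa=1$}

Let $k=e^{-1-2\bar\gamma}/8$ and $\psi_*=4\lambda\log(k/\lambda)$. By Proposition \ref{p:key}, $\psi=\psi_*+O(|\lambda|^{1+\epsilon})$ and $A=\psi_*/\lambda+O(|\lambda|^\epsilon)$. Let $x>0$ and $\zeta=4x\lambda$. Then $u=t/(4x)-\log(4kx)$ and
$$\lambda t-x\psi_*=\zeta u+\zeta\log\zeta .$$
The function $(u+1+\log\zeta)e^{\zeta u+\zeta\log\zeta}$ is a derivative, and its integral along the ray is real. Hence
\begin{equation}\label{landau}
\I\Big[\frac{\psi_*}\lambda e^{\lambda t-x\psi_*}\Big]=\frac{\log(4kx)+u+1}x\,f_1(u)=\Big(\frac t{4x^2}+\frac1x\Big)f_1(u).
\end{equation}
The condition $u\ge-L$ forces $x=O(t/\log t)$, so the term $1/x$ may be dropped.

Put $u_+=u\vee1$ and $\beta=4xu_+$. Distinguishing whether or not $x\le t/(8\log t)$, one sees that $\epsilon t/\log t\le\beta\le Ct$. By Fact \ref{f:stable}, (\ref{landau}) is at least $\epsilon t/\beta^2\ge\epsilon/t$.

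On the ray, since $\sup_{r>0}r(a-\log r)=e^{a-1}$ and $\theta\cos\eta\ge1$,
\begin{align*}
\Re(\zeta u+\zeta\log\zeta)&=-|\zeta|\big((u+\log|\zeta|)\sin\eta+\theta\cos\eta\big)\\
&\le C-\tfrac12\beta|\lambda|\sin\eta-|\zeta| .
\end{align*}
For $|\lambda|\le\lambda_0$ with $\lambda_0$ small, we also have
\begin{equation}\label{one}
x|\psi-\psi_*|\le Cx|\lambda|^{1+\epsilon}\le|\zeta| .
\end{equation}
As $x\le\beta$, the integrals in (\ref{master}) and (\ref{landau}) differ by at most
$$C\int_0^{\lambda_0}\big(r^\epsilon+\beta r^{1+\epsilon}|\log r|\big)e^{-\beta r\sin\eta/2}\dd r+Ce^{-\epsilon\beta}=O(\beta^{-1-\epsilon})=o(1/t).$$
This proves (iii).

\subsection{The case $\kappa<1$}

Here $A=cs(\lambda)(1+O(|\lambda|^\epsilon))$ and $\psi=c\lambda s(\lambda)(1+O(|\lambda|^\epsilon))$. Put $\lambda=\zeta/t$ in (\ref{master}) and multiply by $t^\kappa$. For $x\le Lt^\kappa$, the integrand is dominated by $C|\zeta|^{\kappa-1}\exp(-|\zeta|\sin\eta+C|\zeta|^\kappa)$. By Fact \ref{f:stable}, $t^\kappa p_t(x)=f_\kappa(xt^{-\kappa})+o(1)$ uniformly. Since $f_\kappa$ is bounded below on $[0,L]$, (iv) follows. \qed

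\section{End of the proofs of Theorem \ref{t:tail} and Corollary \ref{cor}}

\subsection{Proof of (\ref{neg})}

By (\ref{gk}), with $\zeta_0=8\lambda$,
$$-\frac{g_1}\lambda=-\frac{8\zeta_0^{\kappa-1}}{\Phi(\zeta_0)^2}\int_{\zeta_0}^\infty\zeta^{-\kappa}\Phi\Phi'\dd\zeta .$$
Near $0$, $\Phi\Phi'$ is a real polynomial of degree at most $\kappa-1$, minus $s(\zeta)/\Gamma(\kappa)$, plus $O(|\zeta|^{\kappa-1+\epsilon})$. A primitive of $\zeta^{-\kappa}s(\zeta)$ is $j\zeta^{1-\kappa}s(\zeta)\log\zeta$, where $j=1/2$ if $\kappa$ is an integer and $j=1$ otherwise. Therefore
$$-\frac{g_1}\lambda=P_1(\lambda)-\frac{8^\kappa}{\Gamma(\kappa)}\,j\,s(\lambda)\log\lambda+\alpha_1s(\lambda)+O(|\lambda|^{\kappa-1}),$$
with $P_1$ a real polynomial and $\alpha_1$ real. Put $\lambda=\zeta/t$. Then
$$j\,s(\lambda)\log\lambda=t^{1-\kappa}s(\zeta)\,(j\log\zeta-\log t),$$
up to a real monomial in $\zeta$ when $\kappa$ is an integer. The part $|\lambda|\ge\lambda_0$ of the contour integral is exponentially small. Proposition \ref{p:contour} and (\ref{hankel}) now give (\ref{neg}).

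\subsection{Proof of (\ref{cdf}) and of the corollary}

We integrate Theorem \ref{t:main} over $[0,x]$.

If $\kappa<1$, the integral is equivalent to $cxt^{-\kappa}$, since $f_\kappa(0)=c$. If $\kappa=1$, we use $u$ as the variable of integration. As $-\partial u/\partial x\sim t/(4x^2)$, the integral is equivalent to $\int_u^\infty f_1\sim1/u\sim4x/y$. If $\kappa>1$, we use $\int_0^xq_t=cxy^{-\kappa}$. For $\kappa\ge2$ the Gaussian term gives the integral in (\ref{cdf}), up to the negligible mass of $f_\kappa$ beyond $v_\kappa t/a_t$.

Now add (\ref{neg}), observing that $8^\kappa/\Gamma(\kappa)=2c/\kappa$. If $x\le(\log t)^2$, then $y\sim t$. If $x>(\log t)^2$, both $t^{-\kappa}\log t$ and $y^{-\kappa}\log t$ are $o(xy^{-\kappa})$. In either case we obtain (\ref{cdf}).

\medskip
The first assertion of Corollary \ref{cor} holds because $p_t(x)\sim q_t(x)$ uniformly on $[0,vt]$. For the second, the strong Markov property and the stationarity of the increments of $W$ give, for $a>0$,
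$$\p(X(t)<r-a)-\p(\inf X\le-a)\le\p(H(r)>t)\le\p(X(t)\le r).$$
Using the scale function, independence and Jensen's inequality, we have
$$\p(\inf X\le-a)\le\e\Big[\int_0^\infty e^W\Big]\,\e\Big[\Big(\int_{-a}^0e^W\Big)^{-1}\Big]\le\frac2{(\kappa-1)a}\,e^{-\kappa a/4+a/6}.$$
Take $t=ur$ and $a=\sqrt r$. By (\ref{cdf}), both bounds on $\p(H(r)>ur)$ are equivalent to $c(u-m)^{-\kappa}r^{1-\kappa}$. \qed

\end{document}
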